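\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\Sq{{\rm Sq}}
\def\Ext{{\rm Ext}}
\def\Map{{\rm Map}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\title{Fibre Homotopy Triviality for the Real Stiefel Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the fibration of the Stiefel manifold $V_{n,k} = SO(n)/SO(n-k)$ over
the sphere $S^{n-1}$, for $2 \leqq k \leqq n-1$.  It is a product bundle when
$n$ is $4$ or $8$.  We prove the conjecture of I.~M.~James that in no other
case is it fibre homotopy trivial.  James proved this for even $k$ and for $n$
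not a power of $2$, leaving $V_{16,3}$ as the first undecided case.
In order to reach the odd values of $k$ we compute the stable Hopf invariant
of a trivialization and obtain an obstruction on a product of two cohomology
generators of the fibre.  We also show that $V_{n,k}$ has the homotopy type
of a product $S^{n-1}\times X$ only when $n$ is $4$ or $8$, and we determine
all the fibre homotopy trivial projections $V_{n,k} \to V_{n,j}$\,.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}\label{sec1}

In the 1970's James (\cite{J1971}, \cite{J1976}) studied the question of when
a Stiefel manifold, fibred over a sphere, is a product up to fibre homotopy.
The question comes from the homotopy classification of homogeneous spaces.
He suggested that in the real case this happens only when the bundle is a
product to begin with.  We will call that the {\em Triviality Conjecture},
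and we prove it here.  The setting is
\begin{equation}\label{setup}
\begin{aligned}
&V_{n,k} \text{ is the manifold of orthonormal $k$--frames in } \R^n,
   \text{ where } 2 \leqq k \leqq n-1,\\
&p: V_{n,k} \to S^{n-1} \text{ sends a frame to its first vector, with fibre }
   V_{n-1,k-1}\,, \text{ and}\\
&q = n-2, \text{ and } u: V_{n-1,k-1} \to S^q
   \text{ is the first vector map of the fibre.}
\end{aligned}
\end{equation}
If $n = 4$ or $8$ then $S^{n-1}$ is parallelizable and $p$ is a product bundle.
James showed that $p$ can be fibre homotopy trivial only when $n$ is a power
of $2$, and for even $k$ only when $n = 4$ or $8$.  That leaves infinitely many
pairs with $n = 2^r \geqq 16$ and $k$ odd, starting with $V_{16,3}$\,.
As far as we know they have remained open.  Our main result,
Theorem \ref{main}, excludes all of them.
\medskip

The idea is this.  A trivialization gives a stable map $g$, from a suspension
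of the fibre to a sphere, which is detected by $\Sq^n$.  The Hopf invariant one
theorem does not apply to $g$, because the fibre has $2$--torsion in the
relevant degree.  But the trivialization also forces the product $u\cdot g$ to
lift to a real projective space.  There is a second lift of $u\cdot g$, to a
Moore spectrum, that comes from rotating frames.  The difference of the two lifts
is again detected by $\Sq^n$, now on a cohomology class of degree $2n-5$, and
there the Adams differential on $h_r$ gives a contradiction.
\medskip

In Section \ref{sec2} we state the published results that we use.
In Section \ref{sec3} we compute the stable Hopf invariant of a trivialization.
The result is Proposition \ref{lift}, which produces $g$ and the first lift.
\medskip

In Section \ref{sec4} we compare the two lifts.  Proposition \ref{reduction}
reduces the conjecture to three statements about the Steenrod algebra.
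In Section \ref{sec5} we prove those statements for $n \geqq 32$, where they
come down to degree counts.  In Section \ref{sec6} we prove them for $n = 16$
by a direct calculation.
\medskip

In Section \ref{sec7} we apply these results to the Triviality Conjecture,
to product decompositions of $V_{n,k}$\,, and to the other projections
between Stiefel manifolds.  Then we indicate the relation with earlier work.

\section{Some Standard Facts}\label{sec2}

Cohomology has coefficients in $\F_2$ unless we say otherwise, and $\cA$ is the
mod $2$ Steenrod algebra.  We write $\{X,Y\}$ for the group of stable homotopy
classes of based maps, and $\iota$ for the cohomology generator of a sphere.
If $\alpha \in \{X,Y\}$ and $\beta \in \{\Sigma^aX,Z\}$ then
$\alpha\cdot\beta \in \{\Sigma^aX, Y\wedge Z\}$ is the composite of
$\alpha\wedge\beta$ with the suspended diagonal of $X$.  The stunted projective
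space $P_a^b = \R P^b/\R P^{a-1}$ has cohomology generators $y^i$,
$a \leqq i \leqq b$, with $\Sq^cy^i = \binom{i}{c}y^{i+c}$.

\subsection{Cells, Cohomology and Sections}\label{ssec2a}

The ring $H^*(V_{n,k})$ has a basis consisting of the products of distinct
classes $x_i$\,, of degree $i$, with $n-k \leqq i \leqq n-1$.  They satisfy
\begin{equation}\label{squares}
\Sq^cx_i = \tbinom{i}{c}x_{i+c}\,, \text{ where } x_j = 0 \text{ for } j \geqq n,
\end{equation}
and they are compatible with the inclusions and projections of Stiefel manifolds.
There is a cell structure with one cell for each basis element, and the cells of
the $x_i$ form a subcomplex $P_{n-k}^{n-1}$\,.  See \cite[Chapter IV]{SE1962}.
That subcomplex is a stable retract of $V_{n,k}$ (\cite[Theorem 7.10]{J1976},
or see \cite{M1985}).
\medskip

If $n$ is an odd multiple of $2^{4a+b}$, $0 \leqq b \leqq 3$, let
$\rho(n) = 8a+2^b$.  If $p$ has a section then $k \leqq \rho(n)$
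\cite{A1962}.  If $V_{n,2} \to S^{n-1}$ is fibre homotopy trivial then
$n = 2, 4$ or $8$ (\cite{MS1960} together with \cite{A1960}).
By Dold's theorem \cite{D1963}, $p$ is fibre homotopy trivial if and only if
$V_{n,k}$ retracts onto a fibre.

\subsection{The Stable Hopf Invariant}\label{ssec2b}

Let $X$ be a finite based complex and $j \geqq 1$.  The quadratic construction
on $S^j$ is $\Sigma^jP_j^\infty$, and we write $i$ for the inclusion of its
bottom cell.  The stable Hopf invariant is a function
$H: \{X,S^j\} \to \{X,\Sigma^jP_j^\infty\}$ with the following properties
(\cite{C1980}, \cite{CR2017}, \cite{K1982}; for the last also see \cite{Mg1974}).
\begin{itemize}
\item[(H1)] $H$ is natural for maps of spaces $X' \to X$, and it vanishes on
the class of any map of spaces $X \to S^j$.
\item[(H2)] $H(\alpha+\beta) = H(\alpha) + H(\beta) + i\circ(\alpha\cdot\beta)$.
\item[(H3)] $H(\Sigma\alpha)$ is $\Sigma H(\alpha)$ followed by the collapse
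$\Sigma^{j+1}P_j^\infty \to \Sigma^{j+1}P_{j+1}^\infty$\,.
\item[(H4)] If $\dim X \leqq 3j-3$ and $H(\alpha) = 0$ then $\alpha$ is the
class of a map of spaces.
\end{itemize}

\subsection{The Steenrod Algebra}\label{ssec2c}

Let $\cA(s)$ denote the subalgebra generated by
$\Sq^1, \Sq^2, \dots, \Sq^{2^s}$.  It contains every element of degree
$< 2^{s+1}$.  Wall \cite{W1960} showed that
\begin{equation}\label{wall}
\Sq^{2^r}\Sq^{2^s} + \Sq^{2^s}\Sq^{2^r} \in \cA(r-1) \text{ for } s \leqq r-2.
\end{equation}
For a graded $\cA$--module $N$ write $E^{s,d}(N) = \Ext_\cA^{s,d}(N,\F_2)$, and
put $E^{s,d} = E^{s,d}(\F_2)$.  We need these facts from \cite{A1960}, or see
\cite[\S 3.4]{R1986}.
\begin{itemize}
\item[(E1)] $E^{1,*}$ has basis the $h_i \in E^{1,2^i}$, and $E^{2,*}$ has basis
the $h_ih_j$ with $i \leqq j$ and $j \ne i+1$.  Also $h_ih_{i+1} = 0$.
\item[(E2)] If $r \geqq 4$ then $d_2h_r = h_0h_{r-1}^2 \ne 0$ in the Adams
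spectral sequence of the sphere.
\item[(E3)] The Massey product $\langle h_1,h_0,h_2^2\rangle$ consists of a
nonzero element $c_0 \in E^{3,11}$.  Its indeterminacy
$h_1E^{2,9} + E^{1,3}h_2^2$ vanishes by (E1).
\end{itemize}

\section{The Hopf Invariant of a Trivialization}\label{sec3}

The case $k = 2$ is known, so in this section we suppose that
\begin{equation}\label{hyp}
k \geqq 3, \quad n \ne 4, 8, \quad \text{and $p$ is fibre homotopy trivial.}
\end{equation}
Then $k \leqq \rho(n)$, so $n$ is divisible by $4$ and $n \geqq 12$.
\medskip

We start with two--frames.  As $q$ is even,
$V_{n,2} \simeq (S^q \vee S^{q+1})\cup e^{2q+1}$, where $S^q$ is the fibre.
The stable retraction of Section \ref{ssec2a} gives a class
$v \in \{V_{n,2},S^q\}$ of degree one on the fibre.
Let $\tau: V_{n,2} \to S^{2q+1}$ be the collapse to the top cell.
Since $\Sigma^qP_q^\infty$ is $(2q-1)$--connected,
$$
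H(v) = \Sigma^q\xi\circ\tau \text{ for a unique }
\xi \in \{S^{q+1},P_q^\infty\}.
$$

\begin{lemma}\label{two-frames}
For every such $v$ we have $\xi^*y^{q+1} \ne 0$.
\end{lemma}

\begin{proof}
If not, then $\xi$ vanishes in $\{S^{q+1},P_{q+1}^\infty\} = \Z/2$, so
$\xi = 0$ or $\xi = i\eta$, where $\eta$ is the Hopf map.
The composite $\eta p: V_{n,2} \to S^q$ is a map of spaces, trivial on the fibre,
and $v\cdot p = \pm\tau$.  So (H1) and (H2) give
$H(v + \eta p) = H(v) + i\eta\tau$.  Thus we may assume $H(v) = 0$.
By (H4), $v$ is then the class of a map $V_{n,2} \to S^q$ of degree one on the
fibre.  That makes $V_{n,2}$ fibre homotopy trivial, which it is not.
\end{proof}

Now we pull $v$ back by a trivialization.  The first assertion of the next
proposition is due to James \cite{J1971}.  We include its proof because we
need the maps themselves.

\begin{proposition}\label{lift}
Assume {\rm (\ref{hyp})}.  Then $n = 2^r$ with $r \geqq 4$.
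Let $V = V_{n-1,\rho(n)-1}$\,, with first vector map $u: V \to S^q$.
There are classes $g \in \{\Sigma V,S^0\}$ and
$F \in \{\Sigma V,P_1^{n-1}\}$ with these properties.
\begin{itemize}
\item[{\rm (1)}] In the mapping cone $C_g$\,, $\Sq^c\iota = 0$ for $0 < c < n$,
and $\Sq^n\iota = x_q \in H^q(V) = H^n(C_g)$.
\item[{\rm (2)}] The composite of $F$ with the collapse
$P_1^{n-1} \to P_q^{q+1}$ is $i\circ(u\cdot g) + \xi'\circ\Sigma u$,
for some $\xi' \in \{S^{q+1},P_q^{q+1}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $U = V_{n-1,k-1}$\,.  It is enough to construct $g$ and $F$ with $U$ in
place of $V$, for we can then compose them with the projection $V \to U$.
\smallskip

A trivialization, followed by $V_{n,k} \to V_{n,2}$\,, gives a map
$\varphi: S^{n-1}\times U \to V_{n,2}$ over $S^{n-1}$.  We may assume that it
is $u$ over the base point.  Let
$\sigma: S^{n-1}\times U \to S^{n-1}\wedge U$ be the collapse.  Pulled back to
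the disc $D^{n-1}$, $\varphi$ becomes a family of maps $U \to S^q$, and that
family is homotopic to the constant family $u$.  Thus
$\tau\varphi \simeq (1\wedge u)\sigma$, for a suitable orientation of the top cell.
Adding $\eta p$ to $v$ if necessary, we may assume that $v\varphi$ vanishes on
$S^{n-1}\times *$\,.  Then
$$
v\varphi = u\circ{\rm pr}_2 + \gamma\sigma \text{ with }
\gamma \in \{S^{n-1}\wedge U,S^q\}.
$$
Apply $H$, use (H1) and (H2), and cancel the stably split surjection $\sigma$.
The result is
\begin{equation}\label{basic}
H(\gamma) = \Sigma^q\xi\circ(1\wedge u) - i\circ(u\cdot\gamma).
\end{equation}

Define $g = \pm\Sigma^{-q}\gamma \in \{\Sigma U,S^0\}$, with the sign chosen so
that the last term of (\ref{basic}), with its minus sign, desuspends to
$i\circ(u\cdot g)$.  As $\gamma$ is the $(q-1)$--fold suspension of a class in
$\{\Sigma^2U,S^1\}$, (H3) shows that $\Sigma^{-q}H(\gamma)$ lifts from
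$P_q^\infty$ to $P_1^\infty$.  The right side of (\ref{basic}) gives a lift
$i\circ(u\cdot g) + \xi'\circ\Sigma u$ to $P_q^{q+1}$, where $\xi'$ is a
cellular approximation to $\xi$.  The square formed by
$P_1^{n-1}$, $P_1^\infty$, $P_q^{q+1}$ and $P_q^\infty$ is a homotopy pushout,
so stably it is a homotopy pullback.  Thus the two lifts define $F$, and (2) holds.
\smallskip

Let $\gamma'$ be the restriction of $\gamma$ to
$Y = S^{n-1}\wedge P_{n-k}^q$\,.  By (\ref{basic}) and Lemma \ref{two-frames},
$H(\gamma')$ is nonzero on the suspension of $y^{q+1}$.  So
$H(\Sigma\gamma') \ne 0$ by (H3), and $\Sigma\gamma'$ is not the class of a map of
spaces.  But $\dim\Sigma^2Y = 2n-1$, so by the Freudenthal theorem
$\Sigma^2\gamma'$ is the class of a map $f: \Sigma^2Y \to S^n$.
The only obstruction to deforming its adjoint
$\Sigma Y \to \Omega S^n \simeq S^{n-1}\cup e^{2n-2}\cup\cdots$ into $S^{n-1}$
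lies in $H^{2n-2}(\Sigma Y;\Z)$.  Up to sign it is the cup square of the
$n$--dimensional generator of the mapping cone of $f$; see \cite{BS1967}.
That square is therefore nonzero.  Since $q$ is even and $k \geqq 3$, the group
in question is $H^q(P_{n-k}^q;\Z) = \Z/2$, so the square remains nonzero mod $2$.
We conclude that $\Sq^n\iota \ne 0$ in $C_g$\,.
\smallskip

By connectivity, $\Sq^c\iota = 0$ in $C_g$ for $0 < c < n-k+2$.
Let $2^s$ be the largest power of $2$ that is less than $n$.  If $n$ is not a power
of $2$ then $n - 2^s$ is a positive multiple of the $2$--part of $n$, so
$n - 2^s \geqq \rho(n) \geqq k$.  Then $\Sq^1, \Sq^2, \dots, \Sq^{2^s}$ all
annihilate $\iota$, and hence so does $\Sq^n$.  This contradiction shows that
$n = 2^r$, and $r \geqq 4$.  Now $k \leqq \rho(n) \leqq n/2+1$.
So $\cA(r-1)$ annihilates $\iota$ in positive degrees, and $H^q(U)$ is spanned
by $x_q$\,.  That proves (1).
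\end{proof}

\section{The Quadratic Part of the Fibre}\label{sec4}

Through the end of Section \ref{sec6} we fix
\begin{equation}\label{numbers}
\begin{aligned}
&n = 2^r \geqq 16, \quad l = \rho(n)-1, \quad m = n-1-l, \quad V = V_{n-1,l}\,;\\
&\text{thus } l = 8 \text{ and } m = 7 \text{ if } n = 16,
\text{ and } l \leqq n/4+1 \text{ if } n \geqq 32.
\end{aligned}
\end{equation}
The generators of $H^*(V)$ are $x_m, \dots, x_q$\,, and $2m \geqq q$.
Let $T$ be the $(2q-1)$--skeleton of $V/P_m^q$\,.  Its cells, other than the base
point, have dimension $\geqq 2m+1 \geqq n-1$.  Since $P_m^q$ is a stable retract
of $V$, there is a stable map $T \to V$ that identifies
$$
\widetilde{H}^*(T) = {\bigoplus}_{q < d < 2q}\, H^d(V).
$$
We use it to restrict stable maps from $V$ to $T$.
\medskip

We have $x_i^2 = 0$ for $i > m$.  So (\ref{squares}) shows that the products
$x_ix_j$\,, $m \leqq i < j \leqq q$, span a direct summand $\Lambda$ of the
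$\cA$--module $\widetilde{H}^*(T)$, isomorphic to the exterior square of
$\widetilde{H}^*(P_m^q)$.  The complement is spanned by longer products.  It is zero
if $n \geqq 32$, and it begins in degree $24$ if $n = 16$.  Define
$$
\omega: H^{2q-1}(T) \to \F_2 \text{ to be the coefficient of } x_{q-1}x_q\,.
$$

Let $L$ be the module dual to $\Lambda$, with $\cA$ acting through the conjugation
$\chi$.  It is a summand of the cohomology of the Spanier--Whitehead dual $DT$.
The dual of $P_m^q$ is a suspension of $P_{1-n}^{l-n}$ \cite{At1961}.  As $l < n$
and $n$ is a power of $2$, its cohomology is that of $P_1^l$\,, up to a shift of
degree.  We regrade accordingly.  Then
$$
L \text{ has basis } t^i\wedge t^j,\ 1 \leqq i < j \leqq l,
\text{ where } \deg t = 1,\ \Sq\,t = t+t^2 \text{ and } t^{l+1} = 0.
$$
Here $t^i\wedge t^j$ is dual to $x_{n-1-i}x_{n-1-j}$\,.  In particular
$\omega = t\wedge t^2$ spans the lowest degree of $L$, which is $3$.
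The elements $t^{2^a}\wedge t^{2^b}$ span a submodule $B \subset L$.
Write $L_+$ and $B_+$ for the parts of degree $> 3$.

\begin{lemma}\label{omega}
If $\omega\circ\Sq^a \ne 0$ on $\widetilde{H}^*(T)$ then $a = 2^s-2$ with
$2 \leqq 2^s \leqq l$.
\end{lemma}

\begin{proof}
Put $z = \chi(\Sq)\,t = t+t^2+t^4+\cdots$.  Then $z^2 = z+t$, so
$\chi(\Sq)\,\omega = z\wedge z^2 = t\wedge(t^2+t^4+\cdots)$.
\end{proof}

Let $Y$ be a complex of dimension $\leqq n-1$ and $f \in \{\Sigma T,Y\}$.
The mapping cone has $H^d(C_f) = H^d(Y)$ for $d < n$ and
$H^d(C_f) = H^{d-2}(T)$ for $d \geqq n$.  If $y \in H^d(Y)$ and $d+a \geqq n$
we write $\Sq^a_f\,y \in H^{d+a-2}(T)$ for the square computed in $C_f$\,.
This functional operation has no indeterminacy.  It is additive in $f$, and
$\Sq^a_{\psi f}\,y = \Sq^a_f(\psi^*y)$.
\medskip

We will prove the following three statements in Sections \ref{sec5} and \ref{sec6}.
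\begin{itemize}
\item[(I)] If $f \in \{\Sigma T,P_1^{n-1}\}$ then $\omega(\Sq^n_f\,y^{n-3}) = 0$.
\item[(II)] If $b \in \{\Sigma T,S^{n-3}\}$ then $\Sq^{2^s}\iota = 0$ in $C_b$
for all $s < r$.
\item[(III)] The restriction $E^{2,n+4}(L_+) \to E^{2,n+4}(B_+)$ is zero.
\end{itemize}

\begin{lemma}\label{no-b}
Assume {\rm (II)} and {\rm (III)}.  Then $\omega(\Sq^n_b\,\iota) = 0$ for every
$b \in \{\Sigma T,S^{n-3}\}$.
\end{lemma}

\begin{proof}
Suppose that $\omega(\Sq^n_b\,\iota) = 1$.  The class $\Sq^n_b\,\iota$ lies in the top
dimension of $T$, so it is $\psi^*\iota$ for some map $\psi: T \to S^{2q-1}$.
Consider the Adams spectral sequence for the stable cohomotopy of $T$, in other
words for $\pi_*(DT)$.  The extension $\widetilde{H}^*(C_b)$ defines a permanent
cycle on its $1$--line.  That extension is determined by the classes
$\Sq^{2^s}\iota$, so by (II) it is $\psi^*h_r$\,.  Naturality and (E2) now give
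$$
\psi^*(h_0h_{r-1}^2) = d_2(\psi^*h_r) = 0 \text{ in the $E_2$ term.}
$$
On the summand $L$, the dual of $\psi$ induces the quotient map
$L \to L/L_+ \cong \F_2$\,, because $\omega(\psi^*\iota) = 1$.  Thus
$h_0h_{r-1}^2$ lies in the image of the connecting homomorphism
$$
E^{2,n+4}(L_+) \to E^{3,n+4}(L/L_+) = E^{3,n+1}.
$$
As $B/B_+ = L/L_+$\,, this homomorphism factors through $E^{2,n+4}(B_+)$.
So it is zero by (III), contradicting $h_0h_{r-1}^2 \ne 0$.
\end{proof}

\begin{proposition}\label{reduction}
Assume {\rm (I)}, {\rm (II)} and {\rm (III)}.  Then there are no classes $g$ and $F$
with properties {\rm (1)} and {\rm (2)} of Proposition {\rm \ref{lift}}.
\end{proposition}

\begin{proof}
Suppose that there are.  Let $M = P_{q-1}^q$\,, so that we have the cofibre sequence
$$
S^{q-1} \xrightarrow{\ j\ } M \xrightarrow{\ \beta\ } S^q \xrightarrow{\ 2\ } S^q.
$$
The right action of $SO(2)$ on the first two vectors of a frame deforms $u$ into
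its composite with the antipodal map of $S^q$.  That map has degree $-1$, so $2u = 0$
in $\{V,S^q\}$.  Choose $w \in \{V,M\}$ with $\beta w = u$.  Then
$\Sq^1(w^*y^{q-1}) = x_q$\,, so $w^*y^{q-1} = x_{q-1}$\,.
\smallskip

The class $w\cdot g \in \{\Sigma V,M\}$ factors through
$1\wedge g: M\wedge\Sigma V \to M$, whose mapping cone is $M\wedge C_g$\,.
There, property (1) gives $\Sq^n(y^{q-1}\otimes\iota) = y^{q-1}\otimes x_q$\,.
Pull this back by $w\wedge 1$ and the diagonal, and restrict to $T$.  We obtain
\begin{equation}\label{wg}
\Sq^n_{w\cdot g}\,y^{q-1} = x_{q-1}x_q\,.
\end{equation}

The top cell of $P_{q-1}^{q+1}$ is attached by an element of $\{S^q,M\} = \Z/2$,
a group detected by $\Sq^2$.  As $q-1 \equiv 1 \pmod 4$ we have $\Sq^2y^{q-1} = 0$,
so $P_{q-1}^{q+1}$ retracts stably onto $M$.  Let $\pi: P_1^{n-1} \to M$ be the
collapse onto $P_{q-1}^{q+1}$ followed by this retraction.  Then $\beta\pi$ factors
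through $P_q^{q+1}$, by a map of degree one on the bottom cell.  So property (2) says
that $\beta\pi F - u\cdot g$ is $0$ or $\eta\circ\Sigma u$.  Since $2\eta = 0$, in
either case it is $\beta\lambda\circ\Sigma u$ for some $\lambda \in \{S^{q+1},M\}$.
By exactness
$$
\pi F - w\cdot g - \lambda\circ\Sigma u = jb \text{ for some }
b \in \{\Sigma V,S^{q-1}\}.
$$
Restrict to $T$ and apply the functional operation $\Sq^n$ to $y^{q-1} = y^{n-3}$.
The term $\lambda\circ\Sigma u$ contributes nothing because $\lambda^*y^{q-1} = 0$.
Using (\ref{wg}) we get
$$
\Sq^n_b\,\iota = \Sq^n_F\,y^{n-3} + x_{q-1}x_q\,.
$$
Now $\omega(\Sq^n_b\,\iota) = 1$ by (I).  That contradicts Lemma \ref{no-b}.
\end{proof}

\section{Steenrod Operations: Case $n \geqq 32$}\label{sec5}

Here $l \leqq n/4+1$.  So in any of the cones $C_f$ of Section \ref{sec4}, the
cohomology that comes from $T$ begins in degree
\begin{equation}\label{gap}
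2m+3 = 2n-2l+1 \geqq 3n/2-1.
\end{equation}

\begin{proposition}\label{large}
Statements {\rm (I)}, {\rm (II)} and {\rm (III)} hold for $n = 2^r \geqq 32$.
\end{proposition}

\begin{proof}
For (I), let $W \subset H^*(C_f)$ be the span of $y, y^2, \dots, y^{n-2}$.
If $s < r$ then $\Sq^{2^s}W$ lies in degrees $\leqq 3n/2-2$, so by (\ref{gap}) it has
no component from $T$.  Nor does it involve $y^{n-1}$, because $\binom{i}{n-1-i}$
is even for $0 < i < n-1$.  Thus $W$ is stable under $\cA(r-1)$.
Let $\theta = \Sq^{n/2-2} \in \cA(r-2)$.  Then $y^{n-3} = \theta y^{n/2-1}$,
and (\ref{wall}) implies $\Sq^n\theta + \theta\,\Sq^n \in \cA(r-1)$.
As $W$ is zero in degree $2n-3$, it follows that
$$
\Sq^n_f\,y^{n-3} = \theta\,\Sq^n_f\,y^{n/2-1}.
$$
But $\omega\circ\theta = 0$ by Lemma \ref{omega}, since $n/2 > l$.
\smallskip

For (II), the class $\Sq^{2^s}\iota$ has degree greater than $n-3$ and at most
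$3n/2-3$.  It vanishes by (\ref{gap}).
\smallskip

For (III), every power of $2$ that is $\leqq l$ is $\leqq n/4$.  So $B_+$ has a
filtration whose quotients are copies of $\F_2$ in degrees $d$ with
$5 \leqq d \leqq 3n/8$.  For those $d$ we have $5n/8 < n+4-d < n$, and then
$E^{2,n+4-d} = 0$ by (E1).  Thus $E^{2,n+4}(B_+) = 0$.
\end{proof}

\section{Steenrod Operations: Case $n = 16$}\label{sec6}

Here $V = V_{15,8}$ and the degree counts of Section \ref{sec5} fail.
Instead we calculate with the total squares
\begin{equation}\label{table}
\begin{aligned}
&\Sq\,x_7 = x_7+x_8+\dots+x_{14}\,, && \Sq\,x_8 = x_8\,,\\
&\Sq\,x_9 = x_9+x_{10}\,, && \Sq\,x_{10} = x_{10}+x_{12}\,,\\
&\Sq\,x_{11} = x_{11}+x_{12}+x_{13}+x_{14}\,, && \Sq\,x_{12} = x_{12}\,,\\
&\Sq\,x_{13} = x_{13}+x_{14}\,, && \Sq\,x_{14} = x_{14}\,.
\end{aligned}
\end{equation}
The lowest nonzero group $\widetilde{H}^d(T)$ is $H^{15}(T)$, spanned by $x_7x_8$\,.
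The group $H^{19}(T)$ has basis $x_7x_{12}$\,, $x_8x_{11}$\,, $x_9x_{10}$\,, and
$H^{21}(T)$ has basis $x_7x_{14}$\,, $x_8x_{13}$\,, $x_9x_{12}$\,, $x_{10}x_{11}$\,.

\begin{lemma}\label{I16}
Statement {\rm (I)} holds for $n = 16$.
\end{lemma}

\begin{proof}
We work in $H^*(C_f)$, where $y^{13} = \Sq^6y^7$.  The Adem relations give
$$
\Sq^{16}\Sq^6 = \Sq^6\Sq^{16} + \Sq^8\Sq^{14} + \Sq^{12}\Sq^{10}
 + \Sq^1(\Sq^{20}\Sq^1 + \Sq^{18}\Sq^3).
$$
Apply this to $y^7$.  In each term on the right the leftmost operation acts on a
class from $T$.  By Lemma \ref{omega}, $\omega$ annihilates the images of $\Sq^8$,
$\Sq^{12}$ and $\Sq^1$.  So $\omega(\Sq^{16}y^{13}) = \omega(\Sq^6\Sq^{16}y^7)$.
\smallskip

Let $\omega': H^{23}(T) \to \F_2$ be the coefficient of $x_9x_{14}$\,.
From (\ref{table}), both $\omega\circ\Sq^6$ and $\omega'\circ\Sq^2$ are the
coefficient of $x_7x_{14}$ on $H^{21}(T)$.  Put $a_i = \omega'(\Sq^{25-i}y^i)$.
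Since $\Sq^2\Sq^{16} = \Sq^{18} + \Sq^{17}\Sq^1$, we have
$$
\omega(\Sq^{16}y^{13}) = \omega'(\Sq^2\Sq^{16}y^7) = a_7 + a_8\,.
$$
Again from (\ref{table}), $\omega'\circ\Sq^4 = 0$ on $H^{19}(T)$ and
$\omega'\circ\Sq^8 = 0$ on $H^{15}(T)$.  Now four more Adem relations give the following.
$$
\begin{array}{lll}
\text{relation} & \text{applied to} & \text{conclusion}\\ \hline
\Sq^4\Sq^{14} = \Sq^{18} + \Sq^{16}\Sq^2 & y^7 & a_7 = a_9\\
\Sq^8\Sq^{12} = \Sq^{20} + \Sq^{16}\Sq^4 & y^5 & a_5 = a_9\\
\Sq^4\Sq^{16} = \Sq^{20} + \Sq^{19}\Sq^1 + \Sq^{18}\Sq^2 & y^5 & a_5 = a_6\\
\Sq^4\Sq^{15} = \Sq^{19} + \Sq^{17}\Sq^2 & y^6 & a_6 = a_8
\end{array}
$$
Thus $a_7 + a_8 = 0$.
\end{proof}

\begin{lemma}\label{II16}
Statement {\rm (II)} holds for $n = 16$.
\end{lemma}

\begin{proof}
In $C_b$ we have $\Sq^1\iota = \Sq^2\iota = 0$ by degree, and
$\Sq^4\iota \in H^{15}(T)$.  The relation $\Sq^4\Sq^4 = \Sq^7\Sq^1 + \Sq^6\Sq^2$
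shows that $\Sq^4$ annihilates $\Sq^4\iota$.  But
$\Sq^4(x_7x_8) = x_8x_{11} \ne 0$.  So $\Sq^4\iota = 0$.
Now (\ref{wall}) shows that $\Sq^1$ and $\Sq^2$ annihilate
$\Sq^8\iota \in H^{19}(T)$.  The pair $(\Sq^1,\Sq^2)$ sends the three basis elements
of that group to
$$
(x_8x_{12}\,,\,x_9x_{12}), \quad (x_8x_{12}\,,\,x_8x_{13}), \quad (0,\,x_9x_{12}).
$$
These are linearly independent, so $\Sq^8\iota = 0$.
\end{proof}

\begin{lemma}\label{III16}
Statement {\rm (III)} holds for $n = 16$.
\end{lemma}

\begin{proof}
The module $B_+$ is one--dimensional in each of the degrees $5, 6, 9, 10$ and $12$.
Let $Z \subset N \subset B_+$\,, where $Z$ is spanned by $t^4\wedge t^8$, and $N$
by $t^2\wedge t^8$ and $t^4\wedge t^8$.  By (E1),
$E^{2,15} = E^{2,14} = E^{2,11} = 0$, so $E^{2,20}(B_+) \to E^{2,20}(N)$ is injective.
Next, $\Sq^2(t^2\wedge t^8) = t^4\wedge t^8$.  So the connecting homomorphism from
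$E^{1,20}(Z) = E^{1,8}$ to $E^{2,20}(N/Z) = E^{2,10}$ sends $h_3$ to $h_1h_3$\,, and
is onto.  Thus $E^{2,20}(N) \to E^{2,20}(Z)$ is injective as well.  Now we need only
show that the restriction of $E^{2,20}(L_+)$ to
$E^{2,20}(Z) = E^{2,8} = \{0,h_2^2\}$ is zero.
\smallskip

Consider the elements
$$
e_9 = t^3\wedge t^6 + t^4\wedge t^5, \quad
e_{11} = t^5\wedge t^6 + t^3\wedge t^8, \quad
e_{12} = t^4\wedge t^8
$$
of $L_+$\,.  Using $\Sq\,t^3 = t^3+t^4+t^5+t^6$, $\Sq\,t^4 = t^4+t^8$,
$\Sq\,t^5 = t^5+t^6$, $\Sq\,t^6 = t^6+t^8$ and $\Sq\,t^8 = t^8$, we compute
$$
\Sq\,e_9 = e_9+e_{11}+e_{12}\,, \quad \Sq\,e_{11} = e_{11}+e_{12}\,, \quad
\Sq\,e_{12} = e_{12}\,.
$$
So they span a submodule $Q$ with $Z \subset Q \subset L_+$\,, whose three
generators are joined by $\Sq^2$ and then $\Sq^1$.  Let $Q'$ be the span of $e_{11}$
and $e_{12}$\,.  The connecting homomorphism
$E^{2,20}(Q') \to E^{3,20}(Q/Q') = E^{3,11}$ carries any class that restricts to
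$h_2^2$ on $Z$ into the Massey product $\langle h_1,h_0,h_2^2\rangle$.  By (E3) that
does not contain $0$.  Thus $h_2^2$ is not the restriction of a class in
$E^{2,20}(Q)$, and so it is not the restriction of a class in $E^{2,20}(L_+)$.
\end{proof}

\section{Applications to the Triviality Conjecture}\label{sec7}

A Stiefel fibration that is a product bundle is fibre homotopy trivial, and one that
is fibre homotopy trivial has a total space with the homotopy type of a product.
James' paper \cite{J1971} asks when these implications can be reversed.
The first chapter of his book \cite{J1976} records his results for the real case and
puts forward the following.
\medskip

\noindent {\bf Triviality Conjecture.}
{\sl If $V_{n,k} \to S^{n-1}$ is fibre homotopy trivial then it is trivial as a
fibre bundle.}
\medskip

We can now reverse both implications.

\begin{theorem}\label{main}
Let $2 \leqq k \leqq n-1$.  The following conditions are equivalent.
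\begin{itemize}
\item[{\rm (1)}] $n = 4$ or $n = 8$.
\item[{\rm (2)}] $p: V_{n,k} \to S^{n-1}$ is a product bundle.
\item[{\rm (3)}] $p: V_{n,k} \to S^{n-1}$ is fibre homotopy trivial.
\item[{\rm (4)}] $V_{n,k}$ is homotopy equivalent to $S^{n-1}\times X$ for some
space $X$.
\end{itemize}
In particular $V_{16,3}$ is not homotopy equivalent to $S^{15}\times V_{15,2}$\,.
\end{theorem}

\begin{proof}
Parallelizability of $S^3$ and $S^7$ shows that (1) implies (2).  Clearly (2) implies
(3) and (3) implies (4).
\smallskip

Suppose that (3) holds and (1) fails.  By Section \ref{ssec2a}, $k \geqq 3$.
Then Proposition \ref{lift} gives $n = 2^r \geqq 16$ and classes $g$ and $F$.
Statements (I), (II) and (III) hold by Proposition \ref{large} and Lemmas
\ref{I16}, \ref{II16} and \ref{III16}.  That contradicts Proposition \ref{reduction}.
So (3) implies (1).
\smallskip

It remains to derive (3) from (4).  Let $f: V_{n,k} \to X$ be the projection and
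$e$ its restriction to the fibre $U = V_{n-1,k-1}$\,.  Then
$e^*: H^*(X) \to H^*(U)$ is an isomorphism in degrees $\leqq n-2$.  The ring $H^*(U)$
is generated in those degrees, and both rings have dimension $2^{k-1}$, so $e^*$ is an
isomorphism.  The class $x_{n-2}$ is in the image of $f^*$.  If $n$ were odd, the same
would be true of $\Sq^1x_{n-2} = x_{n-1}$\,, a nonzero class that vanishes on $U$.
Thus $n$ is even.
\smallskip

The bundle $p$ is obtained by clutching with a class
$c \in \pi_{n-2}(\Map(U,U),1)$, the image of the class of the tangent bundle in
$\pi_{n-2}(SO(n-1))$.  A reflection of $S^{n-1}$ pulls the oriented tangent bundle
back to its opposite, and the two are isomorphic because the rank is odd.  So $2c = 0$.
Since $e$ extends over $V_{n,k}$\,, we have $e_*c = 0$ in $\pi_{n-2}(\Map(U,X),e)$.
Now $U$ and $X$ are simple spaces of finite type, the latter as a homotopy retract of
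$V_{n,k}$\,, so $e$ is a $2$--local equivalence.  As $U$ is a finite complex, $e_*$
is an isomorphism after localization at $2$ \cite[\S II.3]{HMR1975}.
Thus $c = 0$, and $p$ is fibre homotopy trivial.
\end{proof}

\begin{corollary}\label{all-proj}
Let $1 \leqq j < k \leqq n-1$.  The projection $V_{n,k} \to V_{n,j}$ is fibre homotopy
trivial if and only if $j = 1$ and $n = 4$ or $8$.
\end{corollary}

\begin{proof}
In view of Theorem \ref{main} we need only exclude $j \geqq 2$.  Suppose that the
projection is fibre homotopy trivial.  Fixing the first $j-1$ vectors, so is
$V_{n-j+1,k-j+1} \to S^{n-j}$.  By Theorem \ref{main}, $d = n-j-1$ is $2$ or $6$.
Retract $V_{n,k}$ onto the fibre $V_{n-j,k-j}$ and then project to $S^d$.
Restriction to that fibre is injective on $H^d$, so the composite pulls $\iota$ back
to $x_d$\,.  Hence $\Sq^2x_d = 0$.  But $d+2 \leqq n-1$, so (\ref{squares}) gives
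$\Sq^2x_d = x_{d+2} \ne 0$.
\end{proof}

We close by placing Theorem \ref{main} next to three lines of earlier work.
\medskip

{\bf Two--Frames and Even $k$.}
For $k = 2$ the theorem goes back to James and Whitehead \cite{JW1954} and to Milnor
and Spanier \cite{MS1960}, who reduced it to the Hopf invariant one problem, and to
Adams \cite{A1960}, who solved that problem.  We used that case in
Lemma \ref{two-frames}.  The restriction to powers of $2$, the case of even $k$, and
the idea of applying cohomology operations to a map built from a trivialization are
due to James (\cite{J1971}, \cite{J1976}).  What is new here is the lift $F$ of
Proposition \ref{lift} and its comparison with $w\cdot g$.  That comparison does not
depend on the parity of $k$.
\medskip

{\bf Stable Splittings.}
James' stable retraction is the first step of Miller's stable splitting of Stiefel
manifolds \cite{M1985}.  The summand $\Lambda$ that carries our obstruction corresponds
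to the second step.  Our use of the stable Hopf invariant to measure the failure of a
stable map to preserve diagonals follows Crabb \cite{C1980} and Crabb and Ranicki
\cite{CR2017}.
\medskip

{\bf The Kervaire Invariant.}
James \cite{J1976} also asked when changing the sign of one vector of the frame is
homotopic to the identity.  For $V_{2^r-1,2}$ he showed that this is equivalent to
halving the Whitehead square on $S^{2^r-1}$, a strong form of the Kervaire invariant
problem \cite{BJM1983}.  Amelotte \cite{Am2017} relates Whitehead products in these
manifolds to similar divisibility questions.  The proof of Theorem \ref{main} uses the
differential on $h_r$ but nothing about the survival of $h_{r-1}^2$\,, and it does not
settle that other question of James.

\begin{thebibliography}{99}

\bibitem{A1960} J. F. Adams, On the non-existence of elements of Hopf invariant one,
Ann. of Math. {\bf 72} (1960), 20--104.

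\bibitem{A1962} J. F. Adams, Vector fields on spheres,
Ann. of Math. {\bf 75} (1962), 603--632.

\bibitem{Am2017} S. Amelotte, A homotopy decomposition of the fibre of the squaring
map on $\Omega^3S^{17}$, arXiv:1707.04185.

\bibitem{At1961} M. F. Atiyah, Thom complexes,
Proc. London Math. Soc. (3) {\bf 11} (1961), 291--310.

\bibitem{BJM1983} M. G. Barratt, J. D. S. Jones and M. E. Mahowald, The Kervaire
invariant problem, Contemp. Math. {\bf 19} (1983), 9--22.

\bibitem{BS1967} J. M. Boardman and B. Steer, On Hopf invariants,
Comment. Math. Helv. {\bf 42} (1967), 180--221.

\bibitem{C1980} M. C. Crabb, $\Z/2$--Homotopy Theory,
London Math. Soc. Lecture Notes {\bf 44}, Cambridge Univ. Press, 1980.

\bibitem{CR2017} M. Crabb and A. Ranicki, The Geometric Hopf Invariant and Surgery
Theory, Springer, 2017.

\bibitem{D1963} A. Dold, Partitions of unity in the theory of fibrations,
Ann. of Math. {\bf 78} (1963), 223--255.

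\bibitem{HMR1975} P. Hilton, G. Mislin and J. Roitberg, Localization of Nilpotent
Groups and Spaces, North--Holland, 1975.

\bibitem{J1971} I. M. James, On the homotopy type of Stiefel manifolds,
Proc. Amer. Math. Soc. {\bf 29} (1971), 151--158.

\bibitem{J1976} I. M. James, The Topology of Stiefel Manifolds,
London Math. Soc. Lecture Notes {\bf 24}, Cambridge Univ. Press, 1976.

\bibitem{JW1954} I. M. James and J. H. C. Whitehead, The homotopy theory of sphere
bundles over spheres, I, Proc. London Math. Soc. (3) {\bf 4} (1954), 196--218.

\bibitem{K1982} N. J. Kuhn, The geometry of the James--Hopf maps,
Pacific J. Math. {\bf 102} (1982), 397--412.

\bibitem{Mg1974} R. J. Milgram, Unstable Homotopy from the Stable Point of View,
Lecture Notes in Math. {\bf 368}, Springer, 1974.

\bibitem{M1985} H. Miller, Stable splittings of Stiefel manifolds,
Topology {\bf 24} (1985), 411--419.

\bibitem{MS1960} J. Milnor and E. Spanier, Two remarks on fiber homotopy type,
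Pacific J. Math. {\bf 10} (1960), 585--590.

\bibitem{R1986} D. C. Ravenel, Complex Cobordism and Stable Homotopy Groups of
Spheres, Academic Press, 1986.

\bibitem{SE1962} N. E. Steenrod and D. B. A. Epstein, Cohomology Operations,
Ann. of Math. Studies {\bf 50}, Princeton Univ. Press, 1962.

\bibitem{W1960} C. T. C. Wall, Generators and relations for the Steenrod algebra,
Ann. of Math. {\bf 72} (1960), 429--444.

\end{thebibliography}

\end{document}
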